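\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\wH}{\widetilde{\mathcal H}}
\newcommand{\wB}{\widehat B}
\newcommand{\bT}{\overline T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}

\title{\Large\bf Affine Hecke algebras and centralizer construction\\
for the cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
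\maketitle

\begin{abstract}
Molev and Olshanski attached to the symmetric groups a limit centralizer
algebra $A_m$ over $\C$, and proved that it is the tensor product of a
commutative algebra and a semigroup version of the degenerate affine Hecke
algebra. We establish such a decomposition for the cyclotomic Hecke algebras
of every level, degenerate or not, over any commutative ring and for arbitrary
invertible parameters. We then obtain generators of the centralizers before the
limit, under a condition on the parameters which is necessary and sufficient.
The description of the center of the limit algebra does not pass to these
centralizers: we disprove the Ellers--Murray conjecture on their blocks in
every characteristic $p\geq5$.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $\Gamma(N)$ be the semigroup of partial bijections of an $N$-element set,
let $A(N)=\C[\Gamma(N)]$, and let $A_m(N)$ be the centralizer of $A(N-m)$ in
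$A(N)$. The {\it centralizer construction\/} of Molev and Olshanski \cite{MO}
arranges these algebras in a chain
\begin{equation}\label{chain}
\cdots\longrightarrow A_m(N)\longrightarrow A_m(N-1)\longrightarrow\cdots
\longrightarrow A_m(m)
\end{equation}
and forms its filtered projective limit $A_m$. Their main theorem
\cite[Theorem~5.18]{MO} is the isomorphism
\begin{equation}\label{main}
A_m\simeq A_0\ot\wH_m .
\end{equation}
Here $A_0$ is the algebra of shifted symmetric functions, and $\wH_m$ is an
explicitly presented semigroup version of the degenerate affine Hecke algebra
$\HH_m$. A consequence is Olshanski's theorem that the centralizer $B_m(N)$ of
$S(N-m)$ in $\C[S(N)]$ is generated by the center of $\C[S(N)]$ and the image
of $\HH_m$; see also \cite{OV}.

The group algebra of $S(N)$ belongs to the family of {\it cyclotomic Hecke
algebras\/} $H(N)$. These depend on a commutative ring $R$, a unit $q\in R$
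and a monic polynomial $f$, whose degree $\ell$ is the {\it level\/}. The
symmetric groups correspond to $q=1$, $f=x$, and the Iwahori--Hecke algebras
to $f=x$. Several parts of the picture have been extended within this family.
Creedon \cite{Cr} proved an integral form of \eqref{main} for the symmetric
groups, in the language of Farahat and Higman \cite{FH}. Ryba \cite{Ry},
building on Francis and Graham \cite{FG}, treated the case $m=0$ for the
Iwahori--Hecke algebras. Mackaay and Savage \cite{MS} extended Olshanski's
theorem to all levels, for $q=1$ and fields of characteristic zero. The center
of $H(N)$ was determined by Brundan \cite{Br} for $q=1$, and recently by Hu,
Mathas, Shi and Webster \cite{HMSW} for $q\neq1$. In other directions, Wan
\cite{Wa} carried the construction over to wreath products, and Devyatkova and
Olshanski \cite{DO} obtained limit algebras from the tame representations.

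The purpose of this paper is to prove \eqref{main} for the whole family and
for all $m$. Write $f=\sum_b f_bx^b$ and set
\begin{equation}\label{kappa}
\kappa=\sum_{b=0}^{\ell} f_b\,(1-q)^{\ell-b}.
\end{equation}
Our only assumption is that $\kappa$ is a unit. We have $\kappa=1$ when $q=1$
or $f=x$, and for the Ariki--Koike algebras $\kappa$ is the product of the
cyclotomic parameters. Roots of unity and positive characteristic are allowed.
The main result, Theorem~\ref{thm:main}, says that \eqref{main} holds with
$\wH_m$ a semigroup version of the affine Hecke algebra, and with $A_0$ the
tensor product of the rings of integer-valued polynomials and of symmetric
functions. In particular, the limit does not depend on $f$.

The filtration in \cite{MO} counts the points which a partial bijection does
not fix, and this has no evident meaning in a Hecke algebra. We replace it by
the {\it order\/} of a sequence with respect to certain lowering operators, in
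the way that polynomials are characterized by finite differences. In the
setting of \cite{MO} this gives exactly the $m$-filtration of that paper
(Proposition~\ref{prop:compare}), so that their theorem is a special case of
ours. The lowering operators come from the conditional expectation
$H(N)\to H(N-1)$. Such expectations underlie the actions of Heisenberg
categories \cite{LS,MS,BSW}, and the identities of
Section~\ref{subsec:exp} are algebraic forms of the curl and bubble relations
familiar there. Tensor products of affine Hecke algebras with symmetric
functions occur in that theory as endomorphism algebras of diagrams; here they
are characterized inside the centralizers themselves.

The proof of the main theorem uses only the standard bases of the Hecke
algebras. When its key step is combined with the theorems on the center quoted
above, it gives Olshanski's theorem for $H(N)$ over any ring, together with the
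formula
\begin{equation}\label{ranks}
\sum_{n\geq0}\rank B_m(n+m)\,t^n
=\frac{m!\,\ell^m}{(1-t)^m}\prod_{k\geq1}\frac1{(1-t^k)^{\ell}};
\end{equation}
see Theorem~\ref{thm:finite}. The assumption cannot be weakened, since the
generation statement fails whenever $\kappa$ is not a unit
(Proposition~\ref{prop:sharp}).

In the limit, the center of the centralizer is generated by the centers of the
two algebras involved. For the symmetric groups in characteristic $p$, Ellers
and Murray \cite{EM} conjectured the corresponding statement about blocks at
finite $N$, and verified it for $m\leq3$. Further cases were proved by Fayers
and Putignano \cite{FP}. Theorem~\ref{thm:blocks} shows that the conjecture
fails for $S(p+4)\subset S(2p+6)$, for each $p\geq5$. We do not settle it for
$p=2,3$.

Section~\ref{sec:pre} collects the facts on Hecke algebras that we need and
introduces their rook versions. The algebras $A_m$ are defined in
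Section~\ref{sec:cc}, and their structure is determined in
Section~\ref{sec:am}. Section~\ref{sec:fin} deals with finite $N$.

\section{Hecke algebras and rook algebras}\label{sec:pre}

Throughout, $R$ is a commutative ring, $q\in R^\times$, $\xi=q-1$, and
$f\in R[x]$ is monic of degree $\ell\geq1$. Except in
Section~\ref{subsec:hecke} and Proposition~\ref{prop:sharp}, we assume that
$\kappa\in R^\times$. We write $[n]=\{1,\dots,n\}$.

\subsection{Affine and cyclotomic Hecke algebras}\label{subsec:hecke}

We use the presentation which covers the degenerate and non-degenerate cases
together; cf.\ \cite[Section~2]{HM}. The algebra $\HH_N$ is generated by
$T_1,\dots,T_{N-1}$, satisfying the braid relations, and by commuting elements
$x_1,\dots,x_N$, with
\[
T_i^2=\xi T_i+q,\qquad qx_{i+1}=T_ix_iT_i+T_i,\qquad
T_ix_j=x_jT_i\quad(j\neq i,i+1).
\]
The cyclotomic Hecke algebra $H(N)$ is its quotient by the relation
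$f(x_1)=0$, and $\HH_0=H(0)=R$. Put
\[
\bT_i=T_i-\xi=qT_i^{-1},\qquad X_i=1+\xi x_i .
\]
If $\xi$ is invertible, the $X_i$ are the usual Jucys--Murphy elements of the
Ariki--Koike algebra.

The elements $x_1^{a_1}\cdots x_N^{a_N}T_w$, $w\in S(N)$, form a basis of
$\HH_N$, and those with all $a_i<\ell$ form a basis of $H(N)$; see
\cite{AK,HM}. (The statement for arbitrary $R$ follows by base change from the
generic one.) In particular $H(N-1)\subset H(N)$. We filter $\HH_N$ by the
degree in the $x_i$. The relations give $\bT_iX_{i+1}=X_iT_i$ and
\begin{align}
T_ix_{i+1}^b-x_i^bT_i=x_{i+1}^bT_i-T_ix_i^b
&=X_{i+1}\sum_{r+s=b-1}x_i^rx_{i+1}^s,\label{comm}\\
\bT_i\,x_i^b\,T_i&=q\,x_{i+1}^b-X_iT_i\sum_{r+s=b-1}x_i^rx_{i+1}^s.\label{conj}
\end{align}
For $1\leq j\leq N$ and $a\geq0$ set
\[
v^{(N)}_{j,a}=\bT_{N-1}\bT_{N-2}\cdots\bT_j\,x_j^a .
\]

\begin{lem}\label{lem:mackey}
The $v^{(N)}_{j,a}$ with $a<\ell$ form a basis of the left $H(N-1)$-module
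$H(N)$, and there is a decomposition of $H(N-1)$-bimodules
\begin{equation}\label{mackey}
H(N)=\bigoplus_{b<\ell}H(N-1)\,x_N^b\ \oplus\ H(N-1)\,T_{N-1}\,H(N-1),
\end{equation}
the last summand being absent for $N=1$. The $v^{(N)}_{j,a}$ with $a\geq0$
form a basis of the left $\HH_{N-1}$-module $\HH_N$. In an element of degree
$\leq d$, the coefficient of $v^{(N)}_{j,a}$ has degree $\leq d-a$.
\end{lem}

\begin{proof}
Each standard basis element lies in $H(N-1)x_N^b$ or in
$H(N-1)x_N^bT_{N-1}H(N-1)$, with $b<\ell$. By \eqref{comm}, the summands in
\eqref{mackey} therefore span $H(N)$. By induction, the last one is generated
as a left module by the elements $T_{N-1}v^{(N-1)}_{j,a}$, $a<\ell$. We obtain
$N\ell$ generators in all, and comparison of ranks over $R$ shows that they
form a basis. Replacing $T_{N-1}$ by $\bT_{N-1}$ is a unitriangular change of
basis. None of these steps raises the degree, so the same argument applies to
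each term of the filtration of $\HH_N$.
\end{proof}

\subsection{The conditional expectation}\label{subsec:exp}

Using \eqref{mackey}, define a map of $H(N-1)$-bimodules
$E_N:H(N)\to H(N-1)$ by
\[
E_N(T_{N-1})=0,\qquad E_N(x_N^b)=(-\xi)^{\ell-1-b}\quad(0\leq b<\ell).
\]
Up to normalization, this interpolates between the Frobenius forms of
\cite[Chapter~7]{Kl} and \cite{MM}. The values are chosen so that
$E_N(X_Nx_N^s)=0$ for $s<\ell-1$. By \eqref{comm},
\begin{equation}\label{curl}
E_N(T_{N-1}x_N^a)=E_N(x_N^aT_{N-1})=\sum_{r+s=a-1}x_{N-1}^r\,E_N(X_Nx_N^s),
\end{equation}
and this vanishes for $a<\ell$.

\begin{lem}\label{lem:strip}
For $N\geq1$ and $h\in H(N)$ we have $E_{N+1}(\bT_N\,h\,T_N)=q\,E_N(h)$.
\end{lem}

\begin{proof}
Both sides are $H(N-1)$-bimodule maps. For $h=T_{N-1}$ both vanish, since
$\bT_NT_{N-1}T_N=T_{N-1}T_N\bT_{N-1}$. For $h=x_N^b$, $b<\ell$, use
\eqref{conj} and \eqref{curl}.
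\end{proof}

Introduce the following series in $t^{-1}$, where $U=1+\xi t$:
\begin{gather*}
Y_n=E_{n+1}\Big(\frac1{t-x_{n+1}}\Big),\qquad
G_n=E_{n+1}\Big(\frac{X_{n+1}}{t-x_{n+1}}\Big),\\
\omega(x)=\frac{1+\xi x}{q(t-x)^2-U(1+\xi x)}.
\end{gather*}

\begin{prop}\label{prop:bubble}
We have
\begin{equation}\label{bubble}
G_n=\frac{\kappa}{f(t)}\prod_{i=1}^n\big(1+U\omega(x_i)\big),\qquad
Y_n=Y_0+\frac{\kappa}{f(t)}\sum_{\emptyset\neq S\subseteq[n]}
U^{|S|-1}\prod_{i\in S}\omega(x_i).
\end{equation}
In particular, $E_N(X_Nx_N^{\ell-1})=\kappa$ for all $N$.
\end{prop}

\begin{proof}
First,
\[
f(t)\,G_0=E_1\Big(X_1\,\frac{f(t)-f(x_1)}{t-x_1}\Big)=E_1(X_1x_1^{\ell-1})
=1-\xi\sum_{b<\ell}f_b(-\xi)^{\ell-1-b}=\kappa .
\]
Now let $n\geq1$. Multiply \eqref{conj}, with $i=n$, by $t^{-b-1}$, sum over
$b$ and apply $E_{n+1}$. Lemma~\ref{lem:strip} and \eqref{curl} give
\[
Y_n-Y_{n-1}=q^{-1}X_n(t-x_n)^{-2}G_n .
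\]
Since $X_{n+1}=U-\xi(t-x_{n+1})$, we also have
$G_n-G_{n-1}=U(Y_n-Y_{n-1})$. Solving these two equations, we get
$Y_n-Y_{n-1}=\omega(x_n)G_{n-1}$ and $G_n=(1+U\omega(x_n))G_{n-1}$. This
proves \eqref{bubble}. The last claim follows by taking the coefficient of
$t^{-\ell}$ in $G_n$.
\end{proof}

\begin{lem}\label{lem:gram}
Let $1\leq i,j\leq N$, $a\geq0$, and let $g\in R[x]$ have degree $<\ell$. Then
$E_N\big(v^{(N)}_{j,a}\,g(x_i)\,T_i\cdots T_{N-1}\big)$ equals
\begin{equation}\label{gram}
\begin{cases}
\displaystyle q^{N-j}\,g(x_i)\,T_i\cdots T_{j-2}
\sum_{r+s=a-1}x_{j-1}^r\,E_j(X_jx_j^s)&\text{if }i<j,\\[3pt]
q^{N-j}\,E_j\big(x_j^a\,g(x_j)\big)&\text{if }i=j,\\[3pt]
-\xi\,q^{N-i}\,E_i\big(g(x_i)\big)\,\bT_{i-2}\cdots\bT_j\,x_j^a&\text{if }i>j.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:strip} we may assume $N=\max(i,j)$. The case $i=j$ is then
trivial. For $i<j$, move $x_j^a$ next to $T_{j-1}$ and use \eqref{curl}. For
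$i>j$, move $g(x_i)$ next to $\bT_{i-1}=T_{i-1}-\xi$ and use \eqref{curl}
again.
\end{proof}

Fix the following basis of the polynomials of degree $<\ell$:
\[
g_0=x^{\ell-1},\qquad g_b=(1+\xi x)\,x^{\ell-1-b}\quad(1\leq b<\ell).
\]

\begin{cor}\label{cor:nondeg}
The matrix \eqref{gram} with $g=g_b$, rows $(j,a)$ and columns $(i,b)$, where
$a,b<\ell$, is triangular with diagonal entries in $R^\times$. Hence an element
$h\in H(N)$ is determined by the values $E_N(h\,g_b(x_i)\,T_i\cdots T_{N-1})$.
\end{cor}

\begin{proof}
The entry is zero if $i<j$, or if $i=j$ and $a<b$. The diagonal entries are
$q^{N-j}$ for $a=0$ and $q^{N-j}\kappa$ for $a>0$. Now apply
Lemma~\ref{lem:mackey}.
\end{proof}

\subsection{Rook algebras}\label{subsec:rook}

Let $e_{IJ}$ denote matrix units indexed by pairs of subsets of $[N]$ of equal
size, and set
\begin{equation}\label{rook}
A(N)=\bigoplus_{|I|=|J|}e_{IJ}\,H(|I|),\qquad
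\wH_N=\bigoplus_{|I|=|J|}e_{IJ}\,\HH_{|I|}
=\bigoplus_{k=0}^N\Mat_{\binom Nk}(\HH_k).
\end{equation}
We embed $A(N-1)$ in $A(N)$ by
$e_{IJ}h\mapsto(e_{IJ}+e_{I\cup\{N\},J\cup\{N\}})h$.

For $q=1$, $f=x$ this is the chain of semigroup algebras $R[\Gamma(N)]$. The
well-known isomorphism (see \cite{So}) sends a partial bijection $\gamma$ to
$\sum_{J}e_{\gamma(J),J}\,\gamma|_J$. Here $J$ runs over the subsets of the
domain of $\gamma$, and $\gamma|_J$ is regarded as an element of $S(|J|)$ by
numbering $J$ and $\gamma(J)$ increasingly.

For $i\in I$ put $i_I=|I\cap[i]|$, and let $\tau_i$ be the transposition
$(i,i+1)$. Define elements of $\wH_m$ by
\[
\ve_i=\sum_{I\not\ni i}e_{II},\qquad u_i=\sum_{I\ni i}e_{II}\,x_{i_I},\qquad
s_i=\sum_{I\supseteq\{i,i+1\}}e_{II}\,T_{i_I}
+\sum_{I\not\supseteq\{i,i+1\}}e_{\tau_i(I),I},
\]
and write $\pi_i=(1-\ve_i)(1-\ve_{i+1})$.

\begin{prop}\label{prop:pres}
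The algebra $\wH_m$ is generated by $s_1,\dots,s_{m-1}$, $\ve_1,\dots,\ve_m$,
$u_1,\dots,u_m$. Its defining relations are the braid relations for the $s_i$,
the pairwise commutativity of all the $\ve_i$ and $u_j$, and
\begin{equation}\label{rels}
\begin{gathered}
\ve_i^2=\ve_i,\qquad \ve_iu_i=0,\qquad s_i\ve_j=\ve_{\tau_i(j)}s_i,\qquad
s_i\ve_i\ve_{i+1}=\ve_i\ve_{i+1},\\
s_i^2=1+\xi\pi_i(s_i+1),\qquad u_{i+1}s_i=s_iu_i+\pi_i(1+\xi u_{i+1}),\\
s_iu_j=u_js_i\quad(j\neq i,i+1).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The relations are verified by multiplying on the right by each $e_{II}$. Let
$\mathcal K$ be the abstract algebra which they define. Treating the
components $\pi_i$ and $1-\pi_i$ separately, we see that $s_i$ is invertible in
$\mathcal K$ and that $u_is_i=s_iu_{i+1}-\pi_i(1+\xi u_{i+1})$. So
$\mathcal K$ is spanned by the products $s_w\,u^a\,e_J$, where $s_w$ is given
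by a reduced word for $w\in S(m)$,
$e_J=\prod_{i\in J}(1-\ve_i)\prod_{i\notin J}\ve_i$, and $u^a$ is a monomial
in the $u_j$, $j\in J$.

It suffices to show that each map $\mathcal Ke_J\to\wH_me_{JJ}$ is bijective.
Conjugating by some $s_w$, we may take $J=[k]$. For $i>k$ the element $s_i$
commutes with $u^a$, and $s_ie_J=e_J$. Hence $\mathcal Ke_J$ is spanned by the
products $s_ds_wu^ae_J$, with $w\in S(k)$ and $d$ a shortest representative of
a coset in $S(m)/(S(k)\times S(m-k))$. Their images $e_{d(J),J}\,T_wx^a$ form
a basis of $\wH_me_{JJ}$.
\end{proof}

For $q=1$ this is the algebra $\wH_m$ of \cite{MO}, with the indices numbered
in the reverse order.

\section{Centralizer construction}\label{sec:cc}

Let $N=n+m$. Denote by $B_m(N)$ the centralizer of $H(n)$ in $H(N)$, and by
$A_m(N)$ the centralizer of $A(n)$ in $A(N)$.

Write an element of $A(N)$ as $\sum e_{I\cup K,J\cup L}\,h_{IJ}^{KL}$, with
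$I,J\subseteq[n]$ and $K,L\subseteq[N]\setminus[n]$. It commutes with the
matrix units of $A(n)$ if and only if $h_{IJ}^{KL}=0$ for $I\neq J$ and
$h_{II}^{KL}$ depends on $I$ only through $r=|I|$. It then commutes with all
of $A(n)$ if and only if each $h_{II}^{KL}$ commutes with $H(r)$. Thus
\begin{equation}\label{amn}
A_m(N)=\bigoplus_{k=0}^m\Mat_{\binom mk}\Big(\prod_{r=0}^{n}B_k(r+k)\Big).
\end{equation}
For $n\geq1$, multiplying by $\ve_1=\sum_{I\not\ni1}e_{II}$ and deleting the
index $1$ gives a homomorphism $A_m(N)\to A_m(N-1)$. In terms of \eqref{amn}
it forgets the factor $r=n$. This is the chain \eqref{chain}. To filter its
terms, we consider the algebras of sequences
\[
\wB_m=\{z=(z_n)_{n\geq0}\ |\ z_n\in B_m(n+m)\}.
\]

\begin{defin}\label{def:ops}
The {\it lowering operators\/} are
\begin{align*}
\delta&:\wB_0\to\wB_1,&(\delta z)_n&=z_{n+1}-z_n,\\
\rho&:\wB_m\to\wB_m,&(\rho z)_n&=E_{n+m+1}(z_{n+1}\,T_{n+1}\cdots T_{n+m}),\\
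\partial_{i,b}&:\wB_m\to\wB_{m-1},&(\partial_{i,b}z)_n&=
E_{n+m}\big(z_n\,g_b(x_{n+i})\,T_{n+i}\cdots T_{n+m-1}\big),
\end{align*}
where $m\geq1$, $1\leq i\leq m$ and $0\leq b<\ell$.
\end{defin}

In the last two formulas the argument of $E$ commutes with $H(n)$, so the
operators take values in the spaces indicated.

\begin{lem}\label{lem:inj}
For $m\geq1$, the element $z_n\in B_m(n+m)$ is determined by the elements
$(\partial_{i,b}z)_n$ together with $(\rho z)_{n-1}$, the latter being omitted
if $n=0$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:nondeg} with $N=n+m$. The values with $i>n$ are the
$(\partial_{i-n,b}z)_n$. For $i\leq n$, the element
$h=g_b(x_i)T_i\cdots T_{n-1}$ lies in $H(n)$, and so
$E_N(z_nhT_n\cdots T_{N-1})=h\,(\rho z)_{n-1}$.
\end{proof}

By a {\it word\/} we mean a composable product of lowering operators. Words
also act on finite sequences $(z_0,\dots,z_n)$. The letters $\delta$ and $\rho$
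shorten such a sequence by one term, and the empty sequence counts as zero.

\begin{defin}\label{def:am}
A finite or infinite sequence has {\it order\/} $\leq M$ if it is annihilated
by every word in which $\delta$ and $\rho$ occur more than $M$ times in total.
We filter $A_m(N)$ by the order of the matrix entries in \eqref{amn}, and
define $A_m$ as the projective limit of \eqref{chain} in the category of
filtered $R$-modules.
\end{defin}

The order would be the same for any other basis in place of the $g_b$. An
infinite sequence has order $\leq M$ exactly when all its truncations do. So,
if $B_m\subseteq\wB_m$ denotes the set of sequences of finite order, then
\begin{equation}\label{ambm}
A_m=\bigoplus_{k=0}^m\Mat_{\binom mk}(B_k),\qquad A_0=B_0 .
\end{equation}
That these modules are closed under multiplication will be part of
Theorem~\ref{thm:main}.

In \cite{MO}, the {\it $m$-degree\/} of a partial bijection is (in our
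numbering) the number of points of $[N-m]$ which it does not fix. It differs by
at most $m$ from the degree used there to define the limit.

\begin{prop}\label{prop:compare}
For $R=\C$, $q=1$, $f=x$, the filtrations of $A_m(N)$ by order and by
$m$-degree coincide. Hence $A_m$ is the algebra constructed in \cite{MO}.
\end{prop}

\begin{proof}
Here $E_N$ keeps the permutations fixing $N$ and annihilates the others. For
$h\in B_k(d+k)$ define $c(h)\in\wB_k$ by
\[
c(h)_n=\sum_{D\subseteq[n],\ |D|=d}h_D,
\]
where $h_D$ is the copy of $h$ on the ordered set $D\cup\{n+1,\dots,n+k\}$;
cf.\ \cite{IK}. Call $d$ the size of $c(h)$. The operator $\partial_{i,0}$
takes $c(h)$ to a sequence of the same kind and size. In $(\delta c(h))_n$ and
$(\rho c(h))_n$ only the sets $D\ni n+1$ contribute, so these are sequences of
the same kind and of size $d-1$ (zero if $d=0$). Thus $c(h)$ has order
$\leq d$.

A sequence in $\wB_k$ of order $\leq M$ with $z_0=\dots=z_M=0$ is zero. This
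follows from Lemma~\ref{lem:inj} by induction on $M$ and then on $k$, and it
holds for finite sequences as well. Since $c(h)_n=0$ for $n<d$ and $c(h)_d=h$,
the sequences of order $\leq M$ are spanned by the $c(h)$ of size $\leq M$, and
their first $M+1$ terms are arbitrary. So for $M\leq N-m$ the part of $A_m(N)$
of order $\leq M$ has dimension $\dim A_m(M+m)$.

A matrix in \eqref{amn} whose only nonzero entry is $c(h)$ is a sum, over the
sets $D$ of size $d$, of elements of the semigroup algebra of
$D\cup\{N-m+1,\dots,N\}$. Hence its $m$-degree is $\leq d$. This gives one
inclusion. By \cite[Proposition~5.14]{MO}, the part of $m$-degree $\leq M$ also
has dimension $\dim A_m(M+m)$, which gives the equality.
\end{proof}

\section{The structure of the algebra $A_m$}\label{sec:am}

We first introduce the commutative algebra which will be identified with
$A_0$. We then lift the lowering operators to its tensor product with $\HH_m$,
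and deduce the main theorem from the properties of the lifts.

\subsection{The algebra $\Lambda^*$}

Consider the algebra of all sequences $\phi=(\phi_n)_{n\geq0}$, where
$\phi_n\in R[y_1,\dots,y_n]$ is symmetric. For a multiset $\nu$ of $k$
non-negative integers, let $m_\nu(y_1,\dots,y_k)$ be the sum of the distinct
monomials with exponents $\nu$. Define a sequence $M_\nu$ by
\[
(M_\nu)_n=\sum_{1\leq i_1<\dots<i_k\leq n}m_\nu(y_{i_1},\dots,y_{i_k}).
\]
This vanishes for $n<k$ and equals $m_\nu$ for $n=k$. So every $\phi$ has a
unique expansion $\sum c_\nu M_\nu$, with finitely many terms for each $k$.
Let $\Lambda^*$ be the set of finite sums, filtered by
\[
\deg M_\nu=\sum_i\max(\nu_i,1).
\]
If $\nu$ consists of a partition $\lambda$ with $l$ parts and of $k$ zeros,
then $(M_\nu)_n$ is $\binom{n-l}{k}$ times the monomial symmetric polynomial
$m_\lambda(y_1,\dots,y_n)$. Hence the sequences $\binom nk m_\lambda$ with
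$k+|\lambda|\leq d$ form a basis of the part of degree $\leq d$. Therefore
$\Lambda^*$ is a filtered algebra. It is the tensor product over $\Z$ of the
ring of integer-valued polynomials in $n$ and the $R$-algebra of symmetric
functions. For $R=\C$, evaluation at the contents of Young diagrams identifies
it with the algebra of shifted symmetric functions \cite{KO}.

\begin{lem}\label{lem:eta}
There are elements $\eta_s,\gamma_s\in\Lambda^*$, $s\geq0$, such that for all
$n$
\[
E_{n+1}(x_{n+1}^s)=(\eta_s)_n(x_1,\dots,x_n),\qquad
E_{n+1}(X_{n+1}x_{n+1}^s)=(\gamma_s)_n(x_1,\dots,x_n).
\]
They satisfy $\deg\eta_s\leq\max(0,s-\ell)$ and $\deg\gamma_s\leq s+1-\ell$.
Moreover, $\gamma_s=0$ for $s<\ell-1$ and $\gamma_{\ell-1}=\kappa$.
\end{lem}

\begin{proof}
Define $\eta_s$ and $\gamma_s$ as the coefficients of $t^{-s-1}$ in the
expressions \eqref{bubble} for $Y_n$ and $G_n$, with $y_i$ in place of $x_i$.
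The series $t\omega(x)$ is a power series in $1/t$ and $x/t$ without constant
term. So the coefficient of $x^a$ in it is divisible by $t^{-\max(a,1)}$. It
follows that the coefficient of $t^{-d}$ in
\[
\Sigma=\sum_{S\neq\emptyset}(U/t)^{|S|-1}\prod_{i\in S}t\omega(y_i)
\]
belongs to $\Lambda^*$ and has degree $\leq d$; it is zero for $d=0$. The two
expressions are $Y_0+\kappa\Sigma/(tf(t))$ and $\kappa(1+U\Sigma/t)/f(t)$, and
the claims follow.
\end{proof}

\subsection{Lifting the lowering operators}

Set $P_m=\Lambda^*\ot\HH_m$, with the tensor product filtration, so that
$P_{m-1}\subset P_m$. Define an algebra homomorphism $\psi:P_m\to\wB_m$ by
\[
\psi(\phi)_n=\phi_n(x_1,\dots,x_n),\qquad \psi(T_i)_n=T_{n+i},\qquad
\psi(x_i)_n=x_{n+i}.
\]
Define also a homomorphism $\sigma:P_{m-1}\to P_m$ by $T_i\mapsto T_{i+1}$,
$x_i\mapsto x_{i+1}$ and $(\phi_n)\mapsto(\phi_{n+1}(y_1,\dots,y_n,x_1))$.
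Explicitly,
\begin{equation}\label{sigma}
\sigma M_\nu=M_\nu+\sum_{a}M_{\nu\setminus a}\,x_1^a,
\end{equation}
where $a$ runs over the distinct elements of $\nu$, and $\nu\setminus a$ is
$\nu$ with one copy of $a$ removed. The map $\sigma$ does not raise the degree,
and $\psi(\sigma p)_n=\psi(p)_{n+1}$.

For $1\leq j\leq m$ write
\[
v_{j,a}=v^{(m)}_{j,a},\qquad w_{j,r}=T_1\cdots T_{j-1}\,x_j^r .
\]
By Lemma~\ref{lem:mackey}, the $v_{j,a}$ form a basis of the left
$P_{m-1}$-module $P_m$, compatible with the filtrations.

\begin{lem}\label{lem:w}
Every element of $P_m$ is uniquely of the form
$\sum_{j,r}\sigma(p_{j,r})\,w_{j,r}$ with $p_{j,r}\in P_{m-1}$.
\end{lem}

\begin{proof}
Let $P'=\Lambda^*[x_1]\ot\sigma(\HH_{m-1})$. By the basis theorem, $P_m$ is a
free left $P'$-module on the elements $T_1\cdots T_{j-1}$. Formula
\eqref{sigma} is unitriangular in the number of elements of $\nu$. So $\sigma$
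is injective and $P'$ is free over $\sigma(P_{m-1})$ on the powers $x_1^r$.
Finally, \eqref{comm} shows that $w_{j,r}-x_1^rT_1\cdots T_{j-1}$ is a
combination of proper subwords of $T_1\cdots T_{j-1}$ with polynomial
coefficients on the left. It therefore lies in
$\sum_{i<j}P'\,T_1\cdots T_{i-1}$.
\end{proof}

We now define lowering operators on the algebras $P_m$. On $P_0=\Lambda^*$ put
$\delta\phi=\sigma\phi-\phi$. For $m\geq1$ and $p\in P_{m-1}$ put
\begin{equation}\label{rho}
\rho(p\,v_{j,a})=q^{m-j}\sum_{r+s=a-1}
\sigma\big(p\,\sigma^{j-1}(\gamma_s)\big)\,w_{j,r},
\end{equation}
and $\partial_{i,b}(p\,v_{j,a})=q^{m-\max(i,j)}\,p\,C$, where $C\in P_{m-1}$
is given by
\begin{equation}\label{partial}
C=\begin{cases}
g_b(x_i)\,T_i\cdots T_{j-2}\sum_{r+s=a-1}x_{j-1}^r\,\sigma^{j-1}(\gamma_s)
&\text{if }i<j,\\
\sigma^{j-1}(\eta_{a+\ell-1})&\text{if }i=j,\ b=0,\\
\sigma^{j-1}(\gamma_{a+\ell-1-b})&\text{if }i=j,\ b>0,\\
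-\xi\,\bT_{i-2}\cdots\bT_j\,x_j^a&\text{if }i>j,\ b=0,\\
0&\text{if }i>j,\ b>0.
\end{cases}
\end{equation}

\begin{prop}\label{prop:key}
{\rm(i)} The homomorphism $\psi$ commutes with the lowering operators.

{\rm(ii)} For $m\geq1$ the map
\[
P_m\to P_{m-1}^{\,\oplus m\ell}\oplus P_m,\qquad
p\mapsto\big((\partial_{i,b}p)_{i,b},\ \rho p\big)
\]
is bijective.

{\rm(iii)} An element of $P_m$ of degree $\leq d$ is annihilated by every word
in which $\delta$ and $\rho$ occur more than $2d+1$ times in total.
\end{prop}

\begin{proof}
(i) For $\delta$ this is clear. For $\partial_{i,b}$ it is
Lemma~\ref{lem:gram} with $(N,i,j)$ replaced by $(n+m,n+i,n+j)$. For $\rho$ use
the first case of that lemma, with $(n+m+1,n+1,n+j+1)$ and $g=1$, and note that
$(\gamma_s)_{n+j}(x_1,\dots,x_{n+j})$ is central in $H(n+j)$.

(ii) Write $P_m=V\oplus W$, where $V$ and $W$ are spanned over $P_{m-1}$ by the
$v_{j,a}$ with $a<\ell$ and $a\geq\ell$, respectively. By
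Lemma~\ref{lem:eta}, $\rho$ vanishes on $V$, and
\[
\rho(p\,v_{j,\ell+r})\in q^{m-j}\kappa\,\sigma(p)\,w_{j,r}
+\sum_{r'<r}\sigma(P_{m-1})\,w_{j,r'}.
\]
By Lemma~\ref{lem:w}, $\rho$ maps $W$ bijectively onto $P_m$. For $a<\ell$ the
entry \eqref{partial} vanishes if $i<j$, or if $i=j$ and $a<b$, and it equals
$1$ or $\kappa$ on the diagonal. So the $\partial_{i,b}$ map $V$ bijectively
onto $P_{m-1}^{\,\oplus m\ell}$.

(iii) We use the bounds of Lemma~\ref{lem:eta}. Formula \eqref{rho} shows that
$\rho$ lowers the degree by at least $\ell$. Since $\deg g_b\leq\ell-b$, we
have $\deg C\leq a-b$ in every case of \eqref{partial}, so $\partial_{i,b}$
lowers the degree by at least $b$. The operator $\delta$ does not raise the
degree, and
\[
\partial_{1,0}\,\delta M_\nu=\sum_aM_{\nu\setminus a}\,\eta_{a+\ell-1}
\]
has degree $<\deg M_\nu$, because $\max(0,a-1)<\max(a,1)$. Now, in a word, each
letter $\delta$ which is not applied last is followed by $\rho$ or by some
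$\partial_{1,b}$. So a word as in (iii) contains $d+1$ disjoint factors of the
form $\rho$, $\rho\delta$ or $\partial_{1,b}\delta$. Each of them lowers the
degree, and no letter raises it.
\end{proof}

The next lemma plays the role of part (ii) for $m=0$. It is a discrete form of
the Poincar\'e lemma.

\begin{lem}\label{lem:poincare}
Let $p\in P_1=\Lambda^*[x_1]$, and suppose that $p+\sigma p\in P_2$ commutes
with $T_1$. Then $p=\delta\phi$ for some $\phi\in\Lambda^*$.
\end{lem}

\begin{proof}
For a polynomial $F\in\Lambda^*[x_1,x_2]$, the commutator $T_1F-FT_1$ equals
$(F(x_2,x_1)-F(x_1,x_2))T_1$ plus a polynomial. Hence $p+\sigma p$ is symmetric
in $x_1,x_2$. Regard $p$ as a sequence of polynomials $p_k(y_1,\dots,y_k;x_1)$
and set
\[
\phi_n=\sum_{k=0}^{n-1}p_k(y_1,\dots,y_k;y_{k+1}).
\]
Let $1\leq i<n$. The terms with $k<i-1$ do not involve $y_i,y_{i+1}$, and those
with $k>i$ are symmetric in these variables. The two remaining terms add up to
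$(p+\sigma p)_{i-1}$ evaluated at $(x_1,x_2)=(y_i,y_{i+1})$. So $\phi_n$ is
symmetric.

Expand $\phi=\sum c_\nu M_\nu$. By \eqref{sigma}, the coefficient of $x_1^a$ in
$p$ is $\sum_{\nu\ni a}c_\nu M_{\nu\setminus a}$. Since $p\in\Lambda^*[x_1]$
and expansions are unique, only finitely many $c_\nu$ are nonzero.
\end{proof}

\subsection{The isomorphism $A_m\simeq A_0\ot\wH_m$}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring, let $q\in R^\times$, and let $f$ be a monic
polynomial of any positive degree with $\kappa\in R^\times$. Then $\psi$ maps
$\Lambda^*\ot\HH_m$ isomorphically onto $B_m$, for every $m\geq0$.
Consequently $A_m$ is an algebra, and
\[
A_0\simeq\Lambda^*,\qquad A_m\simeq A_0\ot\wH_m,
\]
where $\wH_m$ has the presentation given in Proposition~\ref{prop:pres}.
\end{thm}

\begin{proof}
By parts (i) and (iii) of Proposition~\ref{prop:key}, $\psi(P_m)\subseteq B_m$.
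A word which starts at the index $m$ and has $k$ letters $\delta,\rho$ has at
most $m+k$ other letters. So each element of $P_m$ or $B_m$ is annihilated by
all words of some length $L$. Call the least such $L$ its height. Only zero has
height $0$, and every lowering operator decreases a positive height. We argue
by induction on the height, for all $m$ at once.

{\it Injectivity.} Let $\psi(p)=0$. By induction, all lowering operators
annihilate $p$. If $m\geq1$, then $p=0$ by Proposition~\ref{prop:key}(ii). If
$m=0$, then $\delta p=0$, so $p$ is a scalar by \eqref{sigma}, and
$p=\psi(p)_0=0$.

{\it Surjectivity.} Let $z\in B_m$ with $m\geq1$. By induction, $\rho z$ and
all $\partial_{i,b}z$ lie in the image of $\psi$. By
Proposition~\ref{prop:key}(ii), there is $p\in P_m$ such that $z-\psi(p)$ is
annihilated by $\rho$ and by all $\partial_{i,b}$. Lemma~\ref{lem:inj} gives
$z=\psi(p)$.

Now let $z\in B_0$. By induction, $\delta z=\psi(p)$ with $p\in P_1$. Then
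\[
\psi(p+\sigma p)_n=z_{n+2}-z_n .
\]
This commutes with $T_{n+1}$, since $z_{n+2}$ is central in $H(n+2)$ and
$z_n\in H(n)$. We already know that $\psi$ is injective on $P_2$, so
$p+\sigma p$ commutes with $T_1$. By Lemma~\ref{lem:poincare}, $p=\delta\phi$
with $\phi\in\Lambda^*$. Thus $z-\psi(\phi)$ is a constant sequence, whose
value lies in $H(0)=R$. Hence $z\in\psi(\Lambda^*)$.

The statements about $A_m$ follow from \eqref{ambm} and \eqref{rook}.
\end{proof}

\begin{rem}
Here $A_0$ is embedded through the centers of the smaller algebras $A(N-m)$. In
\cite{MO} it is embedded through the centers of $A(N)$, which amounts to
replacing $\Lambda^*\subset P_k$ by $\sigma^k(\Lambda^*)$. By \eqref{sigma},
$\sigma^kM_\nu-M_\nu$ is a combination of elements $M_{\nu'}$,
$\nu'\subsetneq\nu$, whose coefficients are symmetric polynomials in
$x_1,\dots,x_k$. Hence
\begin{equation}\label{other}
P_k=\sigma^k(\Lambda^*)\ot\HH_k,
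\end{equation}
and the theorem holds for either embedding.
\end{rem}

\section{The structure of the centralizers for finite $N$}\label{sec:fin}

We now ask which properties of the limit algebra are inherited by $A_m(N)$ and
$B_m(N)$. The generators are inherited, while the description of the center is
not.

\subsection{Generators}

We need the following known result. For $q=1$ it is \cite[Theorem~1]{Br}. For
$q\neq1$ the first assertion is \cite[Theorem~B]{HMSW} (and \cite{FG} when
$\ell=1$), and the dimension was found by Hu and Shi \cite{HS}.

\begin{thm}\label{thm:center}
Let $R$ be an algebraically closed field, with $q\kappa\neq0$. The center of
$H(N)$ consists of the symmetric polynomials in $x_1,\dots,x_N$, and its
dimension is the number of $\ell$-multipartitions of $N$.
\end{thm}

\begin{thm}\label{thm:finite}
Let $R$, $q$, $f$ be as in Theorem~\ref{thm:main}, and let $N=n+m$.

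{\rm(i)} The algebra $B_m(N)$ is generated by $T_{n+1},\dots,T_{N-1}$,
$x_{n+1},\dots,x_N$ and the symmetric polynomials in $x_1,\dots,x_n$. The
latter may be replaced by the symmetric polynomials in $x_1,\dots,x_N$.

{\rm(ii)} The $R$-module $B_m(N)$ is projective, of the rank given by
\eqref{ranks}, and its formation commutes with any change of the ring $R$.

{\rm(iii)} The projection $A_0\ot\wH_m\simeq A_m\to A_m(N)$ is surjective.
\end{thm}

\begin{proof}
Let first $m=0$, and work over the generic ring
$R_0=\Z[q^{\pm1},f_0,\dots,f_{\ell-1},\kappa^{-1}]$. The center is the kernel
of the map of free modules
\[
h\mapsto([h,x_1],[h,T_1],\dots,[h,T_{N-1}]).
\]
By Theorem~\ref{thm:center}, this map has the same rank over all residue fields
of $R_0$. As $R_0$ is a noetherian domain, its cokernel is projective. Hence
its kernel is a direct summand of $H(N)$, and the kernel commutes with every
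base change. The symmetric polynomials span it over every residue field, so
they span it by Nakayama's lemma. This proves (i) and (ii) for $m=0$, over any
$R$.

Write $\psi_n(p)=\psi(p)_n$. We show by induction on $N$ that
$\psi_n:P_m\to B_m(N)$ is surjective. Let $m\geq1$. Lemma~\ref{lem:inj}
provides an injective map
\begin{equation}\label{rec}
B_m(N)\to B_{m-1}(N-1)^{\oplus m\ell}\oplus B_m(N-1),
\end{equation}
where the last summand is omitted if $n=0$. By
Proposition~\ref{prop:key}(i),(ii) and the induction hypothesis, its composite
with $\psi_n$ is surjective. So \eqref{rec} is bijective and $\psi_n$ is
surjective. Together with \eqref{other}, this proves (i).

The bijection \eqref{rec} shows that $B_m(N)$ is projective. It also shows that
passing from $m-1$ to $m$ multiplies the generating series of the ranks by
$m\ell/(1-t)$, whence \eqref{ranks}. By (i), the base change map is a
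surjection between projective modules of equal rank, and so it is bijective.

Finally, the sequences $\binom rk\in\Lambda^*$ span all functions of
$r\in\{0,\dots,n\}$. Hence (iii) follows from (i) and \eqref{amn}.
\end{proof}

\begin{prop}\label{prop:sharp}
If $\kappa$ is not a unit, then assertion {\rm(i)} of Theorem~\ref{thm:finite}
fails for $n=m=1$.
\end{prop}

\begin{proof}
Write $(f(x)-f(y))/(x-y)=\sum c_{rs}x^ry^s$ and put
$z=\sum c_{rs}\,x_1^rT_1x_1^s$. Then $x_1z-zx_1=f(x_1)T_1-T_1f(x_1)=0$, so
$z\in B_1(2)$. Suppose that $z$ is a polynomial in $x_1,x_2$. By \eqref{conj}
we have $f(x_2)\in X_1H(2)$. Division by $f(x_2)$ therefore gives
\[
z\in\sum_{b<\ell}H(1)\,x_2^b+X_1H(2).
\]
In the basis $\{x_2^b,\ T_1x_1^b\ |\ b<\ell\}$ of the left $H(1)$-module
$H(2)$, the coefficient of $T_1x_1^{\ell-1}$ in $z$ is $1$. Hence
$1\in X_1H(1)$. The determinant of multiplication by $X_1$ on $H(1)=R[x]/(f)$
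is $\kappa$, so $\kappa$ is a unit.
\end{proof}

\subsection{Centers and blocks}

The center of the affine Hecke algebra consists of the symmetric polynomials.
So, by Theorem~\ref{thm:main}, the center of $B_m$ is
$\Lambda^*\ot R[x_1,\dots,x_m]^{S(m)}$. It is generated by $\Lambda^*$ and
$\sigma^m(\Lambda^*)$, because $\prod_{i\leq m}(1+tx_i)=\sigma^m(e(t))/e(t)$,
where $e(t)$ is the generating series of the elementary symmetric functions.
These two subalgebras project onto the centers of $H(N-m)$ and $H(N)$.

Now let $R=F$ be a field and $H(N)=F[S(N)]$. The conjecture of Ellers and
Murray \cite{EM}, see also \cite{FP}, asserts that the block idempotents of
$B_m(N)$ are the nonzero products $ee'$, where $e$ and $e'$ are block
idempotents of $F[S(N)]$ and $F[S(N-m)]$.

\begin{thm}\label{thm:blocks}
Let $F$ have characteristic $p\geq5$, and let $B$ be the centralizer of
$S(p+4)$ in $F[S(2p+6)]$. Then one of the products $ee'$ is a sum of two block
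idempotents of $B$. Thus the Ellers--Murray conjecture is false, and the center
of $B$ is not generated by the centers of the two group algebras.
\end{thm}

\begin{proof}
Consider the partition
\[
\lambda=(p+2,\,3,\,2,\,1^{p-1})\vdash 2p+6 .
\]
Its hook lengths belong to $\{1,\dots,p-1,\ p+1,\ p+3,\ 2p+3\}$, so none of
them is divisible by $p$. Therefore the Specht module $V=S^\lambda$ is simple
and projective, and the corresponding block is $eF[S(2p+6)]=\End_F(V)$. Let
$e'$ be the idempotent of the block of $S(p+4)$ with $p$-core $(2,2)$. Then
\[
ee'B=\End_{S(p+4)}(e'V),
\]
and $e'V$ is a projective module.

The block $e'$ has weight one. Its partitions $\mu_1,\dots,\mu_p$, in
decreasing lexicographic order, are
\[
(p+2,2),\quad(p+1,3),\quad(p-2-j,3,3,1^j)\ \ (0\leq j\leq p-5),\quad
(2^3,1^{p-2}),\quad(2^2,1^p).
\]
In a block of weight one, the indecomposable projective modules
$Q_1,\dots,Q_{p-1}$ have the ordinary characters
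$\chi^{\mu_i}+\chi^{\mu_{i+1}}$; see \cite[Section~6.3]{JK}. The diagram
$\lambda$ contains $\mu_1,\mu_2,\mu_{p-1},\mu_p$. It contains none of the other
$\mu_i$, since $\lambda_3=2$. By the branching rule, exactly these four
characters occur in the character of $e'V$. As $p\geq5$, this forces
\[
e'V\simeq Q_1^{\oplus a}\oplus Q_{p-1}^{\oplus b},\qquad a,b>0 .
\]
The characters of $Q_1$ and $Q_{p-1}$ have no common constituent, so there are
no nonzero homomorphisms between these modules in either direction. Hence
\[
ee'B\simeq\Mat_a(\End Q_1)\times\Mat_b(\End Q_{p-1}),
\]
which has two blocks. On the other hand, the subalgebra of $ee'B$ generated by
the two centers is generated by $ee'$ and commuting nilpotent elements. So it
contains no idempotents other than $0$ and $ee'$.
\end{proof}

For $p=5$ the example is $S(9)\subset S(16)$, with $\lambda=(7,3,2,1^4)$.

\end{document}
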